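\documentclass[10pt,reqno]{amsart}

\usepackage{amssymb}
\usepackage{enumerate}
\usepackage{fullpage}
\usepackage{hyperref}

\newtheorem{maintheorem}{Theorem}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{df}[thm]{Definition}
\newtheorem{rmk}[thm]{Remark}
\newtheorem{ex}[thm]{Example}

\newcommand{\bA}{\mathbb{A}}
\newcommand{\bG}{\mathbb{G}}
\newcommand{\bK}{\mathbb{K}}
\newcommand{\bL}{\mathbb{L}}
\newcommand{\bT}{\mathbb{T}}
\newcommand{\bD}{\mathbf{D}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cY}{\mathcal{Y}}
\newcommand{\BGm}{\mathrm{B}\mathbb{G}_m}
\newcommand{\cl}{\mathrm{cl}}
\newcommand{\nl}{\mathrm{nl}}
\newcommand{\gr}{\mathrm{gr}}
\newcommand{\Lgr}{L^{\mathrm{gr}}}
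\newcommand{\Perf}{\mathbf{Perf}}
\newcommand{\Tot}{\mathbf{Tot}}
\newcommand{\Deg}{\mathbf{Deg}}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Map}{Map}
\DeclareMathOperator{\Dil}{Dil}
\DeclareMathOperator{\fib}{fib}
\DeclareMathOperator{\lin}{lin}
\DeclareMathOperator*{\colim}{colim}
\newcommand{\ddr}{\mathrm{d}_{\mathrm{dR}}}
\newcommand{\defterm}[1]{\textbf{\emph{#1}}}

\begin{document}

\title{Isotropic morphisms, symplectic cones and weighted deformation to the normal cone}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We extend the symplectic deformation to the normal cone of Calaque and Safronov from shifted Lagrangian morphisms to all shifted isotropic morphisms of derived prestacks. The resulting family is unique, and its special fiber couples the shifted cotangent bundle to the symplectic normal complex. We then determine, for every positive weight of the symplectic form, which morphisms admit such a degeneration, and we find the sharp range in which degenerations are classified by linear data.
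\end{abstract}
\maketitle

\tableofcontents

\section*{Introduction}

\subsection*{Deformation to the normal cone}

A morphism $f\colon L\to X$ of derived prestacks has a deformation to the normal cone $\bD_{L/X}$. This is a family over $\Theta=[\bA^1/\bG_m]$ with generic fiber $X$ and special fiber the normal bundle of $f$ \cite{KR,HKR}. From now on assume that $L$ and $X$ have perfect cotangent complexes and that $X$ carries an $n$-shifted symplectic structure $\omega$ in the sense of \cite{PTVV,CS}. Calaque and Safronov \cite[Theorem 3 and Corollary 5.13]{CS}, settling a conjecture from \cite{Cal}, showed that a \emph{Lagrangian} structure on $f$ gives a relative symplectic structure on $\bD_{L/X}$, which degenerates $X$ to $T^*[n]L$. If $t$ is the coordinate on $\bA^1$, their form may be thought of as $\omega/t$.

In this paper we remove the Lagrangian hypothesis. The space $\bD_{L/X}$ is then no longer the right one, since different normal directions must be rescaled at different speeds. We consider all families $Y\to\Theta$ with generic fiber $X$ whose special fiber is contracted onto $L$ by the $\bG_m$-action (Definition~\ref{df:degeneration}). A \emph{symplectic degeneration of weight $w\geq1$} is such a family with a relative symplectic structure which has weight $w$ and restricts to $\omega$ on the generic fiber (Definition~\ref{df:symplecticdegeneration}). A form of positive weight vanishes on $L$, so every symplectic degeneration induces an isotropic structure on $f$. Our first result is that this necessary condition is also sufficient.

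\subsection*{Isotropic morphisms}

An isotropic structure on $f$ has a \emph{symplectic normal complex}
\[E=\fib\big(\bT_{L/X}[1]\longrightarrow \bL_L[n]\big).\]
It carries a non-degenerate form $\wedge^2E\to\cO_L[n]$, and it vanishes exactly when $f$ is Lagrangian. To any complex with such a form we attach a fiberwise quadratic map $\mu\colon\Tot(E)\to T^*[n+1]L$. Its zero locus $T^*[n](L;E)$ is $n$-shifted symplectic, and $T^*[n](L;0)=T^*[n]L$.

\begin{maintheorem}[Corollary~\ref{cor:lowweight}]\label{main:isotropic}
Every isotropic structure on $f\colon L\to X$ is induced by a symplectic degeneration of weight $2$, which is unique up to a contractible space of choices. Its special fiber is $T^*[n](L;E)$.
\end{maintheorem}

The model for this statement is the work of Meinrenken \cite[Section 5]{Mei} on Weinstein's isotropic embedding theorem \cite{Wei}. He observed that an isotropic submanifold of a $C^\infty$ symplectic manifold carries a canonical weighting of order $2$ whose weighted normal bundle is symplectic. The construction of $T^*[n](L;E)$ is a graded case of Park's symplectic pushforward \cite{Park}, and our characterization of it (Proposition~\ref{prop:coupling}) is a derived analog of Roytenberg's classification of graded symplectic manifolds of degree $2$ \cite{Roy}. Like the theorem of Calaque and Safronov, Theorem~\ref{main:isotropic} produces a degeneration. We do not claim that it identifies a neighborhood of $L$ with the local model.

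\subsection*{Degenerations of arbitrary weight}

The existence problem has a complete answer in every weight. By a \emph{Lagrangian in $E$} we mean a morphism of perfect complexes $K\to E$ with a nullhomotopy of the form on $K$, such that $K\to E\to K^\vee[n]$ is a fiber sequence.

\begin{maintheorem}[Corollaries~\ref{cor:existence} and~\ref{cor:lowweight}]\label{main:weights}
An isotropic structure on $f$ is induced by a symplectic degeneration of weight $w$ if, and only if, one of the following holds:
\begin{itemize}
\item $w=1$ and the isotropic structure is Lagrangian;
\item $w$ is even;
\item $w\geq3$ is odd and $E$ admits a Lagrangian.
\end{itemize}
The spaces of symplectic degenerations of weights $1$, $2$ and $3$ are equivalent, respectively, to the spaces of Lagrangian structures on $f$, of isotropic structures on $f$, and of isotropic structures on $f$ together with a Lagrangian in $E$.
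\end{maintheorem}

The case $w=1$ contains the theorem of Calaque and Safronov, its converse, and the uniqueness of their symplectic structure.

We deduce both theorems from a linearization result. The tangent complex of a symplectic degeneration of weight $w$ along $L$ gives a \emph{self-dual filtration} $0=G_0\to G_1\to\dots\to G_{w-1}=E$, in which $\gr_jG$ is dual to $\gr_{w-j}G$. One might hope that this filtration always classifies the degeneration. It does so up to a sharp threshold.

\begin{maintheorem}[Theorem~\ref{thm:classification}, Proposition~\ref{prop:sharp}]\label{main:linear}
Fix an isotropic structure on $f$ and a self-dual filtration $G$ of weight $w$ such that $\gr_jG=0$ for $j<w/3$. Then the space of symplectic degenerations inducing them is contractible. For any integer $a$ with $1\leq a<w/3$, both existence and uniqueness fail for some filtrations concentrated in weights $a$ and $w-a$.
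\end{maintheorem}

For a general $G$, Theorem~\ref{thm:classification} describes this space by a finite sequence of obstructions.

The proof does not use the AKSZ construction on which \cite{CS} relies. We show that every degeneration is obtained from $\bD_{L/X}$ by a canonical sequence of dilatations. At each stage the form can be divided once more by $t$ provided that it vanishes on the new special fiber. Outside the range of Theorem~\ref{main:linear}, cubic terms enter this condition. Inside it only linear and quadratic terms do, and they determine the center of the dilatation uniquely.

\section{Preliminaries}

\subsection{Derived algebraic geometry}\label{sect:dag}

We work over a $\mathbb{Q}$-algebra $\bK$ and fix an integer $n$. Derived prestacks are assumed to send the zero ring to a point. This is automatic for stacks, and it is needed for the generic fiber of $\bD_{L/X}$ to be $X$. Colimits over large categories are taken in a larger universe.

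We write $\Hom$ for mapping complexes and $B/A$ for the cofiber of a morphism $A\to B$. An \emph{element} of a complex is a point of its underlying space.

A morphism of derived prestacks is \defterm{Artin} if its base change to any derived affine scheme $T$ is a geometric stack locally of finite presentation over $T$. For example, let $Z\to Y$ be the zero locus of a section of $P\in\Perf(Y)$. Then $Z\to Y$ is Artin with relative tangent complex $P[-1]$, and if $Y$ has a perfect cotangent complex over some base, so does $Z$; see \cite[Proposition 1.23]{CS}.

\begin{lem}\label{lm:etale}
Let $g$ be an Artin morphism with vanishing cotangent complex. Suppose that $g$ and all its iterated diagonals are surjective on points valued in algebraically closed fields. Then $g$ is an isomorphism.
\end{lem}
\begin{proof}
We may assume that the target is affine. The morphism $g$ and its iterated diagonals are smooth by \cite[Corollary 2.2.5.3]{HAGII}. Being surjective, they are effective epimorphisms. Some iterated diagonal is affine and \'etale, so a further one is an isomorphism. An effective epimorphism whose diagonal is an isomorphism is itself an isomorphism, and we conclude by descending induction.
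\end{proof}

\subsection{Gradings and filtrations}

Let $i\colon\BGm\to\Theta$ be the origin and $t\colon I\to\cO_\Theta$ its ideal; the line bundle $I$ is denoted by $\cO_\Theta(-1)$ in \cite{CS}. We use the same letter for all its pullbacks. A derived prestack $Y$ over $\Theta$ has a \defterm{special fiber} $Y_0=Y\times_\Theta\BGm$ and a \defterm{generic fiber}, which is its fiber over the open point.

For a connective $\Z$-graded algebra $R$ put $U_R=[\Spec R/\bG_m]$, with the convention that $\Gamma(U_R,I^j)=R_j$. Morphisms $U_{R'}\to U_R$ over $\BGm$ are morphisms of graded algebras $R\to R'$. Any derived affine scheme $T$ over $\BGm$ is $U_{R_T}$ for $R_T=\bigoplus_{j\in\Z}\Gamma(T,I^j)$. The same holds over $\Theta$ with graded $\bK[t]$-algebras, where $t$ has degree $-1$.

For a derived prestack $L$ put $\Lgr=L\times\BGm$. A perfect complex on $\Lgr$ decomposes as $\bigoplus_jP_j\otimes I^j$, and its \defterm{weights} are the integers $j$ with $P_j\neq0$.

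A perfect complex $F$ on $L\times\Theta$ is the same as a filtration $\dots\to F_j\to F_{j+1}\to\dots$ in $\Perf(L)$ which is finite locally on $L$ \cite{Mou}. Here $F_j$ is the pushforward of $F\otimes I^{-j}$ to $L$. The generic fiber of $F$ is $F_\infty=\colim F_j$, and its special fiber is $\bigoplus_j\gr_jF\otimes I^j$, where $\gr_jF=F_j/F_{j-1}$. For $V\in\Perf(L)$ we have
\begin{equation}\label{eq:filteredhom}
\Hom(F,V\otimes I^j)\cong\Hom(F_\infty/F_{j-1},V).
\end{equation}

\subsection{Differential forms}

For a morphism $Y\to S$ and $M\in\Perf(S)$ let
\[\Omega^{p,\cl}(Y/S;M)=\Hom\big(\cO_S(p)[-p],\mathbf{DR}_S(Y)\otimes M\big),\]
computed in graded mixed complexes on $S$. If $M$ is a graded line bundle, its elements are the $M$-twisted closed $p$-forms of \cite[Definition 2.1]{CS}. We need two properties. The first is immediate from the definition of $\mathbf{DR}_S(Y)$, and the second follows from \cite[Theorem 2.7]{CS}.
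\begin{enumerate}[(F1)]
\item The complex $\Omega^{p,\cl}(Y/S;M)$ is exact in $M$ and turns colimits in $Y$ into limits. It is the limit of the complexes $\Omega^{p,\cl}(Y\times_SS'/S';M)$ over derived affine schemes $S'\to S$.
\item If $Y\to S$ has a cotangent complex, then $\Omega^{p,\cl}(Y/S;M)$ has a natural complete filtration with graded pieces $\Omega^q(Y/S;M)[p-q]$ for $q\geq p$, where $\Omega^q(Y/S;M)=\Gamma(Y,\wedge^q\bL_{Y/S}\otimes M)$.
\end{enumerate}

Put $A(X)=\Omega^{2,\cl}(X/pt;\bK[n])$. If $Y$ lies over $S=\Theta$ or $S=\BGm$, put
\[A_j(Y)=\Omega^{2,\cl}(Y/S;I^j[n]).\]
We call its elements \defterm{forms of weight $j$}. Such a form is \defterm{symplectic} if $\bL_{Y/S}$ is perfect and $\bT_{Y/S}\to\bL_{Y/S}\otimes I^j[n]$ is an isomorphism. If $Y\to\Theta$ has a cotangent complex, the sequence $I^{j+1}\to I^j\to i_*I^j$ and (F2) give a fiber sequence
\begin{equation}\label{eq:division}
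A_{j+1}(Y)\xrightarrow{\ t\ }A_j(Y)\longrightarrow A_j(Y_0).
\end{equation}

\begin{lem}\label{lm:cartan}
Let $C\to S^{\gr}$ be a morphism with a cotangent complex, $V\in\Perf(S)$ and $j\neq0$. For $M=V\otimes I^j$ there is a natural fiber sequence
\[\Omega^0(C/S^{\gr};M)\xrightarrow{\ddr}\Omega^1(C/S^{\gr};M)\xrightarrow{\ddr}\Omega^{2,\cl}(C/S^{\gr};M).\]
\end{lem}
\begin{proof}
By (F2) it suffices to show that $\Omega^{0,\cl}(C/S^{\gr};M)=0$, and we do so for arbitrary $C$. By (F1) we may assume that $S=\Spec B$, $V=B$ and $C=U_R$. The complex is then the Hodge completion of the degree $j$ part of the de Rham complex of $R$ over $B$. Choose a graded semi-free model of $R$. By Cartan's formula, contraction with the Euler derivation is a nullhomotopy of multiplication by $j$.
\end{proof}

\section{Cones}

This section studies the objects which occur as special fibers. We compute their functions and forms of small weight, and we use this to construct the local model $T^*[n](L;E)$.

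\subsection{Perfect complexes on cones}

A connective graded $B$-algebra is \defterm{connected} if it is concentrated in degrees $\geq0$ and equals $B$ in degree $0$. The inclusion of connected algebras into all connective graded $B$-algebras has the right adjoint $R\mapsto R^+=B\oplus\bigoplus_{j>0}R_j$. Given $C\to\Lgr$, a morphism $\Spec B\to L$ and a connective graded $B$-algebra $R$, write $C(R)=\Map_{\Lgr}(U_R,C)$.

\begin{df}
A \defterm{cone} over a derived prestack $L$ is an Artin morphism $C\to\Lgr$ such that $C(R^+)\to C(R)$ is an equivalence for all $\Spec B\to L$ and all $R$. If $L$ has a perfect cotangent complex, we also require $C$ to have one over $\BGm$.
\end{df}

For $R=B[s^{\pm1}]$, with $s$ of degree $1$, the condition says that every orbit of $\bG_m$ extends uniquely to $\bA^1$. Thus cones are derived versions of the graded bundles of \cite{GR}. They are stable under fiber products and under base change in $L$. We write $p\colon C\to L$ for the projection.

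Taking $R=0$ shows that $C(B)$ is contractible. So a cone has a unique section $v\colon\Lgr\to C$, its \defterm{vertex}. For $P\in\Perf(C)$, the weights of $P$ and the complexes $P_j$ are by definition those of $v^*P$.

If $R$ is a split square-zero extension of $B$ by a module in degree $j\leq0$, then $R^+=B$. It follows that $\bT_{C/\Lgr}$ has positive weights. We write
\[v^*\bT_{C/\Lgr}=T^+(C)=\bigoplus_{j>0}T_j(C)\otimes I^j.\]

\begin{lem}\label{lm:cone}
Let $C$ be a cone over $L$ and $P\in\Perf(C)$.
\begin{enumerate}[(a)]
\item If $v^*P=0$, then $P=0$.
\item If $P$ has weights $\leq0$, then $\Gamma(C,P)\to\Gamma(L,P_0)$ is an isomorphism.
\item If $P$ has weights $>0$, the zero locus of any section of $P$ is a cone.
\item If $L$ is affine, $P$ is a finite iterated extension of the complexes $p^*P_j\otimes I^j$.
\end{enumerate}
\end{lem}
\begin{proof}
We may assume that $L=\Spec B$. Let $R$ be connected and $x\in C(R)$. Then $x^*P$ is a perfect graded $R$-module, so its grading is bounded below, and its lowest graded piece agrees with that of $x^*P\otimes_RB=v^*P$. Map the module induced from this piece to $x^*P$, pass to the cofiber and repeat. This exhibits $x^*P$ as a finite iterated extension of the complexes $P_j\otimes I^j$ on $U_R$, and we have $\Gamma(U_R,P_j\otimes I^j)=P_j\otimes_BR_j$.

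Every morphism to $C$ from a derived affine scheme $T$ factors through $U_{R_T^+}$, which proves (a).

If $P$ has positive weights, the same d\'evissage shows that $\Gamma(U_{R^+},P)\to\Gamma(U_R,P)$ is an isomorphism for any $R$ and any point of $C(R^+)$. Lifts to the zero locus are nullhomotopies of an element of these complexes, so (c) follows.

For connected $R$ we have $\Map_{\Lgr}(T,U_R)=\Map(R,R_T^+)$. The Yoneda lemma therefore gives $C\cong\colim U_R$, the colimit being taken over pairs of a connected algebra $R$ and $x\in C(R)$. The indexing category has the initial object $U_B$. Under the assumption of (b), each restriction $\Gamma(U_R,x^*P)\to\Gamma(U_B,v^*P)=P_0$ is an isomorphism. Passing to the limit proves (b).

Finally, let $j$ be the top weight of $P$. By (b) the identity of $P_j$ lifts to a morphism $p^*P_j\otimes I^j\to P$. Its cofiber has fewer weights, so (d) follows by induction from (a).
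\end{proof}

\begin{lem}\label{lm:whitehead}
A morphism $g\colon C'\to C$ of cones over $L$ which induces an isomorphism on $T^+$ is an isomorphism.
\end{lem}
\begin{proof}
The morphism $g$ is Artin, and its cotangent complex vanishes by Lemma~\ref{lm:cone}(a). Its diagonal satisfies the same assumptions as $g$. By Lemma~\ref{lm:etale} it is enough to show that any such $g$ is surjective on points valued in an algebraically closed field $k$.

A $k$-point of $C$ extends to a morphism $[\bA^1_k/\bG_m]\to C$ which sends the origin to the vertex. The pullback of $g$ to $\bA^1_k$ is smooth, so its image is open. This image is $\bG_m$-invariant and contains $0$, hence it contains $1$.
\end{proof}

\subsection{Functions and forms of small weight}

For a cone $C$, a complex $V\in\Perf(L)$ and $j>0$, put
\[\cO_j(C;V)=\Gamma(C,p^*V\otimes I^j),\qquad A_j(C/L)=\Omega^{2,\cl}(C/\Lgr;I^j[n]).\]
Restricting the derivative of a function, or the underlying two-form of a closed form, to the vertex defines the \defterm{linearization} maps
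\[\lin\colon\cO_j(C;V)\to\Hom(T_j(C),V),\qquad \lin\colon A_j(C/L)\to\Hom\big((\wedge^2T^+(C))_j,\cO_L[n]\big).\]
We denote their fibers by $\cO_j^{\nl}(C;V)$ and $A_j^{\nl}(C/L)$.

\begin{lem}\label{lm:comparison}
Let $j\geq1$ and let $g\colon C'\to C$ be a morphism of cones which is an isomorphism on $T_k$ for $0<k<j$. Then pullback along $g$ induces isomorphisms
\begin{enumerate}[(a)]
\item $\Gamma(C,P)\cong\Gamma(C',g^*P)$ for every $P\in\Perf(C)$ with weights $<j$;
\item $\cO_j^{\nl}(C;V)\cong\cO_j^{\nl}(C';V)$;
\item $A_j(C/L)\cong A_j(C'/L)$.
\end{enumerate}
\end{lem}
\begin{proof}
We may assume that $L$ is affine, and we use induction on $j$. For $j=1$, claim (a) follows from Lemma~\ref{lm:cone}(b).

Assume that (a) holds for $j$ and put $M=V\otimes I^j$. For $q\geq1$ the complex $\wedge^q\bL_{C/\Lgr}\otimes M$ has weights $<j$. Hence the cofiber of $\Omega^q(C/\Lgr;M)\to\Omega^q(C'/\Lgr;M)$ is $\Gamma(C',N_q)$, where $N_q$ is the cofiber of
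\[g^*{\wedge^q}\bL_{C/\Lgr}\otimes M\longrightarrow\wedge^q\bL_{C'/\Lgr}\otimes M.\]
For $q\geq2$ the part of $\wedge^qT^+$ of weight $\leq j$ only involves $T_1,\dots,T_{j-1}$. So $N_q$ has negative weights, and $\Gamma(C',N_q)=0$ by Lemma~\ref{lm:cone}(b). By (F2), $g$ induces an isomorphism on $\Omega^{2,\cl}(-/\Lgr;M)$, which gives (c).

The complex $N_1$ has weights $\leq0$, so $\Gamma(C',N_1)$ is the cofiber of $\Hom(T_j(C),V)\to\Hom(T_j(C'),V)$. By Lemma~\ref{lm:cartan}, linearization identifies the cofiber of $\cO_j(C;V)\to\cO_j(C';V)$ with it. This is (b).

If $g$ is also an isomorphism on $T_j$, then (b) gives $\cO_j(C;V)\cong\cO_j(C';V)$. Together with Lemma~\ref{lm:cone}(d), this proves (a) for $j+1$.
\end{proof}

\begin{lem}\label{lm:gap}
Let $a\geq1$ and suppose that $T_k(C)=0$ for $0<k<a$. Then $\cO_j^{\nl}(C;V)=0$ for $0<j<2a$, and $A_j^{\nl}(C/L)=0$ for $0<j<3a$.
\end{lem}
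\begin{proof}
Lemma~\ref{lm:comparison}(a), applied to the vertex, gives $\Gamma(C,P)\cong\Gamma(L,P_0)$ whenever $P$ has weights $<a$. The complex $\wedge^q\bL_{C/\Lgr}\otimes V\otimes I^j$ has weights $\leq j-qa$.

If $j<3a$, it follows that relative $q$-forms of weight $j$ vanish for $q\geq3$ and are identified with their restriction to the vertex for $q=2$. This proves the second claim. If $j<2a$, they vanish for $q\geq2$ and are identified with their restriction to the vertex for $q=1$. The first claim then follows from Lemma~\ref{lm:cartan}.
\end{proof}

Now suppose that $L$ has a perfect cotangent complex, so that $v^*\bT_{C/\BGm}=\bT_L\oplus T^+(C)$. Comparing the sequences of Lemma~\ref{lm:cartan} for $S=pt$ and $S=L$, we obtain for $j>0$ a fiber sequence
\begin{equation}\label{eq:absolute}
\cO_j(C;\bL_L[n])\xrightarrow{\ddr}A_j(C)\longrightarrow A_j(C/L).
\end{equation}
Restriction to the vertex maps it, naturally in $C$, to the split sequence obtained by applying $\Hom(-,\cO_L[n])$ to
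\begin{equation}\label{eq:split}
\big({\wedge^2}(\bT_L\oplus T^+)\big)_j=(\bT_L\otimes T_j)\oplus(\wedge^2T^+)_j.
\end{equation}
On both outer terms this map is $\lin$. For the first term, this is because the mixed component of $\ddr\lambda$, for a section $\lambda$ of $p^*\bL_L$, is the derivative of $\lambda$ relative to $L$ \cite[Lemma 3.3]{CS}.

\subsection{Symplectic cones}

Let $E\in\Perf(L)$ carry a non-degenerate form $\omega_E\colon\wedge^2E\to\cO_L[n]$. Fix $w\geq1$ and assume that $E=0$ if $w$ is odd. Let $N$ be the cone $\Tot(E\otimes I^{w/2})$, which is $\Lgr$ if $E=0$.

By Lemma~\ref{lm:gap} with $a=\lceil w/2\rceil$, there is a unique $\beta\in A_w(N/L)$ with $\lin\beta\simeq\omega_E$. The connecting morphism of \eqref{eq:absolute} sends $\beta$ to an element
\[\mu\in\cO_w(N;\bL_L[n+1]).\]

\begin{df}
The \defterm{coupled cotangent bundle} $T^*[n](L;E)$ is the zero locus of $\mu$.
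\end{df}

It is a cone by Lemma~\ref{lm:cone}(c). By \eqref{eq:absolute}, a morphism of cones $C\to T^*[n](L;E)$ is the same as a morphism $g\colon C\to N$ together with a lift of $g^*\beta$ to $A_w(C)$. In particular, $T^*[n](L;E)$ carries a universal form of weight $w$. For $E=0$ we obtain $T^*[n]L$, with fibers of weight $w$, and the differential of its tautological one-form.

\begin{prop}\label{prop:coupling}
The form on $T^*[n](L;E)$ is symplectic. Conversely, let $C$ be a cone with a symplectic form $\alpha$ of weight $w$, such that $T_j(C)=0$ for $j\notin\{w/2,w\}$. Then $(C,\alpha)\cong T^*[n](L;E)$, where $E=T_{w/2}(C)$ with the form induced by $\alpha$.
\end{prop}
\begin{proof}
By Lemma~\ref{lm:cone}(a), non-degeneracy can be checked at the vertex. There the tangent complex has components $\bT_L$, $E$ and $\bL_L[n]$ in weights $0$, $w/2$ and $w$. The pairing on $E$ is $\omega_E$. Over the vertex of $N$ the cone restricts to $T^*[n]L$ and the form restricts to $\ddr\lambda$, where $\lambda$ is tautological. Since $\lin\lambda$ is the identity, the pairing between weights $0$ and $w$ is perfect.

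For the converse, Lemma~\ref{lm:gap} provides a unique $g\colon C\to N$ which linearizes to the identity of $E$. The same lemma identifies $g^*\beta$ with the image of $\alpha$ in $A_w(C/L)$. We get a morphism $C\to T^*[n](L;E)$ which preserves the forms. It is an isomorphism on $T_{w/2}$ by construction. It is an isomorphism on $T_w$ because on both sides the form identifies $T_w$ with $\bL_L[n]$. Now apply Lemma~\ref{lm:whitehead}.
\end{proof}

\section{Conical degenerations}

In this section $f\colon L\to X$ is any morphism of derived prestacks with perfect cotangent complexes. We define its weighted deformations to the normal cone and factor them into elementary steps. We abbreviate $f^*\bT_X$ to $\bT_X$.

\subsection{Deformation spaces}

We recall the deformation space $\bD=\bD_{L/X}$ from \cite[Section 5.2]{CS}. For a derived affine scheme $T$ over $\Theta$, a lift to $\bD$ is a morphism $T\to X$ together with a factorization of $T_0\to X$ through $L$. Equivalently,
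\[\bD=\mathbf{Map}_\Theta(\BGm,L\times\Theta)\times_{\mathbf{Map}_\Theta(\BGm,X\times\Theta)}(X\times\Theta).\]
There is a canonical morphism $L\times\Theta\to\bD$. The generic fiber of $\bD$ is $X$, and its special fiber is the cone $\Tot((\bT_X/\bT_L)\otimes I)$.

By \cite[Propositions 2.32 and 5.1]{CS}, the two mapping prestacks have perfect cotangent complexes over $\Theta$, and their tangent complexes along $L\times\Theta$ are $i_*\bT_L$ and $i_*\bT_X$. So $\bL_{\bD/\Theta}$ is perfect, and the restriction of $\bT_{\bD/\Theta}$ to $L\times\Theta$ is the filtration with $F_j=0$ for $j<0$, $F_0=\bT_L$, and $F_j=\bT_X$ for $j\geq1$.

\begin{df}\label{df:degeneration}
A \defterm{conical degeneration} of $X$ along $f$ is a factorization $L\times\Theta\to Y\to\bD$ of the canonical morphism with the following properties:
\begin{enumerate}
\item $Y\to\bD$ is Artin, and $Y$ has a perfect cotangent complex over $\Theta$.
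\item $Y\to\bD$ is an isomorphism on generic fibers.
\item The composite $Y_0\to\bD_0\to\Lgr$ is a cone.
\end{enumerate}
\end{df}

A morphism $Y\to\bD$ over $\Theta$ is simply a morphism $Y\to X$ together with a factorization of $Y_0\to X$ through $L$. If $L$, $X$ and $Y$ are derived Artin stacks locally of finite presentation, the first condition is automatic, since $\bD$ is then one as well \cite{HKR}. The definition is a derived counterpart of the deformation spaces of weightings in \cite{LM}.

The \defterm{tangent filtration} $F(Y)$ is the restriction of $\bT_{Y/\Theta}$ to $L\times\Theta$. It has the form
\[\bT_L=F_0\to F_1\to\dots\to F_\infty=\bT_X,\qquad \gr_jF=T_j(Y_0)\ \text{ for }j>0,\]
with $F_j=0$ for $j<0$. We say that $Y$, or such a filtration $F$, has \defterm{order $\leq r$} if $\gr_jF=0$ for $j>r$.

\begin{ex}\label{ex:rees}
Let $X=\Spec\bK[x_1,\dots,x_m]$ for a connective semi-free dg algebra. Give $x_k$ a weight $a_k>0$, and suppose that its differential is a combination of monomials of weight $\geq a_k$. Then $U_R$, for $R=\bK[t,x_1/t^{a_1},\dots,x_m/t^{a_m}]$, is a conical degeneration of $X$ along the origin.
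\end{ex}

\begin{lem}\label{lm:rigidity}
Let $Y$ be a conical degeneration.
\begin{enumerate}[(a)]
\item A perfect complex on $Y$ which vanishes on the generic fiber and at the vertex of $Y_0$ is zero.
\item A morphism $Y'\to Y$ of conical degenerations which induces an isomorphism of tangent filtrations is an isomorphism.
\end{enumerate}
\end{lem}
\begin{proof}
In (a), the complex vanishes on $Y_0$ by Lemma~\ref{lm:cone}(a). So it vanishes at every field-valued point of $Y$, and it is zero by Nakayama's lemma.

In (b), the morphism is Artin and its cotangent complex vanishes by (a). It is an isomorphism on generic fibers, and also on special fibers by Lemma~\ref{lm:whitehead}. Hence Lemma~\ref{lm:etale} applies.
\end{proof}

\subsection{Dilatations}

Let $Y$ be a conical degeneration of order $\leq j$, where $j\geq1$, and put $F=F(Y)$. Choose $Q\in\Perf(L)$ and $\sigma\in\cO_j(Y_0;Q)$. We may regard $\sigma$ as a section of the complex $P=i_*(p^*Q\otimes I^j)$ on $Y$. Since $i$ is a quasi-smooth closed immersion, $P$ is perfect and its formation commutes with base change.

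\begin{df}
The \defterm{dilatation} $\Dil(Y,\sigma)\to Y$ is the zero locus of this section of $P$.
\end{df}

Thus a lift of $Z\to Y$ to $Y'=\Dil(Y,\sigma)$ is a nullhomotopy of $\sigma$ on $Z_0$. This is the derived form of the classical dilatation \cite[Section 3.2]{BLR} with center $\{\sigma=0\}$ in $Y_0$.

Let us check that $Y'$ is a conical degeneration. The section $L\times\Theta\to Y$ lifts uniquely, because $\cO_j(\Lgr;Q)=0$. The generic fiber is unchanged. The restriction of $P$ to $Y_0$ is an extension of $p^*Q\otimes I^j$ by $p^*Q\otimes I^{j+1}[1]$, so $Y'_0$ is a cone by Lemma~\ref{lm:cone}(c).

Along $L\times\Theta$, the complex $P$ is the filtration which is $Q$ at level $j$ and zero at all other levels. Therefore $F'=F(Y')$ is given by
\begin{equation}\label{eq:newfiltration}
F'_k=F_k\ \text{ for }k\neq j,\qquad F'_j=\fib\big(\bT_X\to\bT_X/F_{j-1}\xrightarrow{\lin\sigma}Q\big).
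\end{equation}
In particular, $Y'$ has order $\leq j+1$, and $Y'_0\to Y_0$ is an isomorphism on $T_k$ for $0<k<j$.

A \defterm{tower of length $r$} is a sequence of choices $(Q_j,\sigma_j)$ for $1\leq j<r$, which defines $Y^1=\bD$ and $Y^{j+1}=\Dil(Y^j,\sigma_j)$.

\begin{prop}\label{prop:tower}
Sending a tower to $Y^r$ is an equivalence from the space of towers of length $r$ to the space of conical degenerations of order $\leq r$.
\end{prop}
\begin{proof}
Let $Y$ have order $\leq r$ and put $F=F(Y)$. Call a \emph{$j$-th approximation} of $Y$ a tower of length $j$ together with a morphism $Y\to Y^j$ over $\bD$ which is an isomorphism on $F_k$ for $k<j$. Compatibility with $L\times\Theta$ is automatic, since the lift of $L\times\Theta\to\bD$ to $Y^j$ is unique. By Lemma~\ref{lm:rigidity}(b), the fiber over $Y$ of the map in question is the space of $r$-th approximations. There is a unique first approximation, so it suffices to show that a $j$-th approximation extends uniquely.

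An extension consists of a complex $Q$ and an element of the fiber of $\cO_j(Y^j_0;Q)\to\cO_j(Y_0;Q)$, subject to the condition on $F_j$. The morphism $T_j(Y_0)\to T_j(Y^j_0)$ is $F_j/F_{j-1}\to\bT_X/F_{j-1}$. By Lemma~\ref{lm:comparison}(b), that fiber is therefore $\Hom(\bT_X/F_j,Q)$. By \eqref{eq:newfiltration}, the condition says that $\bT_X/F_j\to Q$ is an isomorphism. The space of such data is contractible.
\end{proof}

\subsection{Forms on a degeneration}

\begin{prop}\label{prop:forms}
Let $Y^1,\dots,Y^r$ be a tower and $Y=Y^r$.
\begin{enumerate}[(a)]
\item Restriction to the generic fiber $A_0(Y)\to A(X)$ is an isomorphism.
\item There is a natural isomorphism $A_1(Y)\cong\fib\big(f^*\colon A(X)\to A(L)\big)$.
\item The pullback $A_k(Y^j)\to A_k(Y^{j+1})$ is an isomorphism for $0\leq k\leq j<r$.
\end{enumerate}
\end{prop}
\begin{proof}
(a) Global sections on $Y$ need not commute with inverting $t$, so we first reduce to an affine situation. Call a connective graded $\bK[t]$-algebra $R$ a \emph{Rees algebra} if $R/t$ is concentrated in degrees $\geq0$. The inclusion of Rees algebras has a right adjoint $R\mapsto R^\flat$, which replaces $R_k$ by $R_0$ for $k<0$.

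For a Rees algebra $R$, a morphism of arrows
\[\big(\Spec\,(R/t)_0\to\Spec R_0\big)\longrightarrow(L\to X)\]
induces a morphism $U_R\to\bD$. Let $\cY(R)$ be the space of such morphisms of arrows together with a lift $U_R\to Y$.

We claim that $\cY(R_T^\flat)\to\Map_\Theta(T,Y)$ is an equivalence for every derived affine scheme $T$ over $\Theta$. For $Y=\bD$ this is the definition of $\bD$. Lifts from $Y^j$ to $Y^{j+1}$ are nullhomotopies of an element of $Q_j\otimes_{(R/t)_0}(R/t)_j$. This complex is the same for $R=R_T^\flat$ and $R=R_T$, so the claim follows by induction.

Since $\Map_\Theta(T,U_R)=\Map(R,R_T^\flat)$, the Yoneda lemma gives $Y\cong\colim U_R$, the colimit being taken over pairs of a Rees algebra $R$ and a point of $\cY(R)$. Passing to the generic fiber preserves colimits. By (F1) and (F2), it remains to show that $M_0\to M[t^{-1}]_0$ is an isomorphism for $M=\wedge^q\bL_{R/\bK[t]}$. This holds because $M/t=\wedge^q\bL_{R/t}$ vanishes in negative degrees.

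(b) By (F2) and Lemma~\ref{lm:cone}(b), restriction to the vertex gives $A_0(Y_0)\cong A(L)$. The inverse of the isomorphism in (a) is pullback along $Y\to X$. So $A_0(Y)\to A_0(Y_0)$ is identified with $f^*$, and we conclude by \eqref{eq:division}.

(c) The case $k=0$ follows from (a). The morphism $A_k(Y^j_0)\to A_k(Y^{j+1}_0)$ is an isomorphism for $k=0$ by the proof of (b). It is an isomorphism for $0<k<j$ by Lemma~\ref{lm:comparison} and \eqref{eq:absolute}. The claim follows from \eqref{eq:division} by induction on $k$.
\end{proof}

\section{Symplectic degenerations}

We keep the morphism $f\colon L\to X$ and now fix an $n$-shifted symplectic structure $\omega\in A(X)$. An \defterm{isotropic structure} on $f$ is a nullhomotopy of $f^*\omega$ in $A(L)$. In this section we prove the theorems stated in the introduction.

\begin{df}\label{df:symplecticdegeneration}
A \defterm{symplectic degeneration of weight $w\geq1$} is a conical degeneration $Y$ together with a symplectic form $\alpha\in A_w(Y)$ and an identification of the generic fiber of $\alpha$ with $\omega$. We denote the space of these by $\Deg_w(f)$.
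\end{df}

By (F2) we have $A_w(L\times\Theta)=0$. So $\alpha$ has a unique nullhomotopy on $L\times\Theta$, and its generic fiber is the \defterm{induced isotropic structure} on $f$.

The form $\alpha$ makes $\gr_jF(Y)$ dual to $\gr_{w-j}F(Y)$, so $Y$ has order $\leq w$. Hence Propositions~\ref{prop:tower} and~\ref{prop:forms} apply to $Y$. By naturality of \eqref{eq:division} along $L\times\Theta\to Y$, the induced isotropic structure corresponds to $t^{w-1}\alpha$ under Proposition~\ref{prop:forms}(b).

\subsection{The symplectic normal complex}

We start with the linear version of the problem, which is a filtered form of algebraic surgery \cite{Ran}.

For $j\geq1$, let $\cF_j$ be the space of pairs $(F,b)$ of the following kind: $F$ is a filtration $\bT_L=F_0\to\dots\to F_j=\bT_X$ by perfect complexes which factors the differential of $f$, and $b\colon\wedge^2F\to I^j[n]$ is a morphism whose generic fiber is identified with the two-form underlying $\omega$. By \eqref{eq:filteredhom}, giving $b$ amounts to giving a nullhomotopy of that two-form on $(\wedge^2F)_{j-1}$.

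Replacing $F_j$ by $\bT_X$ and restricting the nullhomotopy defines a map $\cF_{j+1}\to\cF_j$. Pairing with $F_0$ gives a morphism
\[u_b\colon\gr_jF=\bT_X/F_{j-1}\longrightarrow\bL_L[n].\]
If $(F',b')\in\cF_{j+1}$ lifts $(F,b)$, then $u_b$ is the composite of the projection $\bT_X/F_{j-1}\to\bT_X/F'_j$ with $u_{b'}$.

An isotropic structure $h$ determines a point of $\cF_1$, and hence a morphism $u_h\colon\bT_X/\bT_L\to\bL_L[n]$.

\begin{df}
The \defterm{symplectic normal complex} of $h$ is $E=\fib(u_h)$.
\end{df}

By definition, $h$ is Lagrangian precisely when $E=0$. Put $\bT_L^\perp=\bT_X\times_{\bT_X/\bT_L}E$. The complex $\wedge^2\bT_L^\perp$ is filtered with graded pieces $\wedge^2\bT_L$, $\bT_L\otimes E$ and $\wedge^2E$. The structure $h$ trivializes $\omega$ on the first piece, and the definition of $E$ trivializes the induced morphism on the second. So $\omega$ descends to a form $\omega_E\colon\wedge^2E\to\cO_L[n]$.

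This form is non-degenerate. Indeed, we have just constructed a point $(F,b)\in\cF_2$ with $F_1=\bT_L^\perp$ for which $u_b$ is invertible. The cofiber of $F\to F^\vee\otimes I^2[n]$ therefore has no graded pieces outside weight $1$. Its generic fiber vanishes, so the remaining piece, which is the cofiber of $E\to E^\vee[n]$, vanishes too.

\begin{df}
A \defterm{self-dual filtration of weight $w$} is a filtration $0=G_0\to\dots\to G_{w-1}=E$ by perfect complexes, together with a non-degenerate form $\wedge^2G\to I^w[n]$ whose generic fiber is identified with $\omega_E$. It is \defterm{narrow} if $\gr_jG=0$ for $j<w/3$.
\end{df}

\begin{lem}\label{lm:surgery}
The space of non-degenerate points $(F,b)\in\cF_w$ lying over $h$ is equivalent to the space of self-dual filtrations of weight $w$. The equivalence is given by $G_j=F_j/F_0$ for $0\leq j<w$.
\end{lem}
\begin{proof}
Let $F^+$ be the filtration with $F^+_j=F_j/F_0$ for $j\geq0$. The complex $(\wedge^2F)_{w-1}$ is filtered with graded pieces
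\[\wedge^2\bT_L,\qquad\bT_L\otimes F^+_{w-1},\qquad(\wedge^2F^+)_{w-1}.\]
Extending the nullhomotopy $h$ over the second piece amounts to lifting $F^+_{w-1}\to\bT_X/\bT_L$ to $E$. The morphism $u_b$ is invertible if, and only if, this lift is an isomorphism. A filtration $F$ with such an isomorphism is the same as a filtration $0=G_0\to\dots\to G_{w-1}=E$, via $F_j=\bT_L^\perp\times_EG_j$ for $j<w$.

The complex $(\wedge^2F)_{w-1}$ only involves $F_0,\dots,F_{w-1}=\bT_L^\perp$. So the morphism induced on the third piece, which is $(\wedge^2G)_{w-1}$, is the restriction of $\omega_E$. By \eqref{eq:filteredhom}, a nullhomotopy of it is a form $\wedge^2G\to I^w[n]$ extending $\omega_E$. For $0<j<w$, this form and $b$ induce the same pairing of $\gr_j$ with $\gr_{w-j}$. Hence one is non-degenerate exactly when the other is.
\end{proof}

\begin{lem}\label{lm:filtrations}
Let $m\geq1$.
\begin{enumerate}[(a)]
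\item The space of self-dual filtrations of weight $1$ is contractible if $E=0$, and empty otherwise.
\item The space of self-dual filtrations of weight $2m$ concentrated in weight $m$ is contractible.
\item Self-dual filtrations of weight $2m+1$ concentrated in weights $m$ and $m+1$ are the same as Lagrangians in $E$.
\item If $G$ is any self-dual filtration of weight $2m+1$, then $G_m$ is a Lagrangian in $E$.
\end{enumerate}
The filtrations in (a), (b) and (c) are narrow.
\end{lem}
\begin{proof}
Claim (a) is the definition. In (b) we have $(\wedge^2G)_{2m-1}=0$, so $\omega_E$ extends uniquely, and the extension is non-degenerate because $\omega_E$ is.

In (c) put $K=G_m$. Then $(\wedge^2G)_{2m}=\wedge^2K$, so an extension of $\omega_E$ is a nullhomotopy on $\wedge^2K$. It is non-degenerate precisely when $E/K\to K^\vee[n]$ is an isomorphism.

In (d), restrict the nullhomotopy along $\wedge^2G_m\to(\wedge^2G)_{2m}$. The induced morphism $G_m\to(E/G_m)^\vee[n]$ is the isomorphism $G\to G^\vee\otimes I^{2m+1}[n]$ evaluated at level $m$. The last assertion holds since $3m\geq2m+1$.
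\end{proof}

\subsection{Obstructions}

Let $\cT_j$ be the space of towers of length $j$ together with a form $\alpha\in A_j(Y^j)$ whose generic fiber is identified with $\omega$. No non-degeneracy is required. By Proposition~\ref{prop:forms}(b), $\cT_1$ is the space of isotropic structures on $f$.

By Proposition~\ref{prop:forms}(c), forgetting the last dilatation and multiplying the form by $t$ defines a map $\cT_{j+1}\to\cT_j$. Restricting the tangent complex and the underlying two-form to $L\times\Theta$ defines maps $\cT_j\to\cF_j$, compatible as $j$ varies. The following is the main step of the proof.

\begin{prop}\label{prop:step}
Consider a point of $\cT_j\times_{\cF_j}\cF_{j+1}$, given by $(Y,\alpha)$ and $(F',b')$, and put $C=Y_0$. The fiber of $\cT_{j+1}$ over it is the space of pairs consisting of
\begin{enumerate}
\item a nullhomotopy $\gamma$ of an element $o_1\in A_j^{\nl}(C/L)$, and
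\item a nullhomotopy of an element $o_2(\gamma)\in\cO_j^{\nl}(C;\fib(u_{b'}))[1]$.
\end{enumerate}
\end{prop}
\begin{proof}
Put $Q=\bT_X/F'_j$ and $u=u_{b'}\colon Q\to\bL_L[n]$. Let $\rho\colon T_j(C)\to Q$ be the projection, whose fiber is $\gr_jF'$.

The lift $b'$ is the same as a nullhomotopy, on $(\wedge^2\gr F')_j$, of the restriction of $\alpha$ to the vertex. According to \eqref{eq:split} it has two components: $\eta_1$ on $\bT_L\otimes\gr_jF'$, and $\eta_2$ on $(\wedge^2T^+(C))_j$. By \eqref{eq:newfiltration} and \eqref{eq:division}, a point of the fiber consists of
\begin{enumerate}[(i)]
\item an element $\sigma\in\cO_j(C;Q)$ with a homotopy $\lin\sigma\simeq\rho$;
\item a nullhomotopy of $\alpha$ in $A_j(C')$ lifting $(\eta_1,\eta_2)$, where $C'=\Dil(Y,\sigma)_0$.
\end{enumerate}
We use \eqref{eq:absolute} to divide (ii) into two steps.

The first step is a nullhomotopy of the image of $\alpha$ in $A_j(C'/L)$ lifting $\eta_2$. By Lemma~\ref{lm:comparison}(c) we may replace $C'$ by $C$ here, so this step does not depend on $\sigma$. The image of $\alpha$ in $A_j(C/L)$ and the nullhomotopy $\eta_2$ together define an element $o_1\in A_j^{\nl}(C/L)$. The first step is precisely a nullhomotopy $\gamma$ of $o_1$.

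By \eqref{eq:absolute}, $\gamma$ determines $\lambda\in\cO_j(C;\bL_L[n])$ with $\alpha|_C\simeq\ddr\lambda$. The component $\eta_1$ is then a nullhomotopy of $\lin\lambda$ on $\fib(\rho)$. Equivalently, it is a factorization of $\lin\lambda$ through $\rho$, and by the definition of $u_{b'}$ this is a homotopy
\[\theta\colon\lin\lambda\simeq u\circ\rho.\]
The second step is a nullhomotopy of $\lambda|_{C'}$ lifting $\eta_1$.

Now $\sigma|_{C'}$ has a tautological nullhomotopy, which lifts the tautological nullhomotopy of $\rho$ on $\fib(\rho)$. So the second step is the same as a homotopy $\lambda|_{C'}\simeq u\sigma|_{C'}$ lifting the restriction of $\theta$. By Lemma~\ref{lm:comparison}(b), this is in turn the same as a homotopy $\lambda\simeq u\sigma$ on $C$ lifting $\theta$.

For fixed $\gamma$, the choice (i) and the second step therefore together form the fiber of
\[\cO_j(C;Q)\longrightarrow\cO_j(C;\bL_L[n])\times_{\Hom(T_j(C),\bL_L[n])}\Hom(T_j(C),Q),\qquad\sigma\mapsto(u\sigma,\lin\sigma),\]
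over the point $(\lambda,\theta,\rho)$. This is a morphism of complexes with fiber $\cO_j^{\nl}(C;\fib(u))$. We take $o_2(\gamma)$ to be the image of $(\lambda,\theta,\rho)$ in its cofiber.
\end{proof}

\subsection{Classification}

By Lemma~\ref{lm:rigidity}(a), a form in $A_w(Y)$ with generic fiber $\omega$ is symplectic if, and only if, it is non-degenerate on $F(Y)$. Hence Proposition~\ref{prop:tower} identifies $\Deg_w(f)$ with the part of $\cT_w$ lying over the non-degenerate points of $\cF_w$. Using Lemma~\ref{lm:surgery} we obtain a map
\[\Deg_w(f)\longrightarrow\{(h,G)\}\]
to the space of pairs of an isotropic structure and a self-dual filtration of weight $w$. Denote its fiber by $\Deg(h,G)$.

\begin{thm}\label{thm:classification}
For every $(h,G)$ there is a sequence of maps
\[\Deg(h,G)=\cD_w\longrightarrow\dots\longrightarrow\cD_1=pt\]
with the following property. A point of $\cD_j$ determines a cone $C$, and the fiber of $\cD_{j+1}$ over this point is the space of successive nullhomotopies of two obstructions lying in
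\[A_j^{\nl}(C/L)\qquad\text{and}\qquad\cO_j^{\nl}(C;E/G_j)[1].\]
If $G$ is narrow, all these complexes vanish, and $\Deg(h,G)$ is contractible.
\end{thm}
\begin{proof}
Let $(F,b)\in\cF_w$ correspond to $G$. Define $\cD_j$ as the fiber of $\cT_j\to\cT_1\times_{\cF_1}\cF_j$ over the point given by $h$ and the image of $(F,b)$, and let $C=Y^j_0$. For $j<w$, let $b'$ be the image of $b$ in $\cF_{j+1}$. Then $u_{b'}$ is the composite
\[\bT_X/F_j\longrightarrow\bT_X/F_{w-1}\xrightarrow{\ \sim\ }\bL_L[n],\]
whose fiber is $F_{w-1}/F_j=E/G_j$. So the first claim follows from Proposition~\ref{prop:step}.

Now let $G$ be narrow and put $a=\lceil w/3\rceil$. For $0<k<j$ we have $T_k(C)=\gr_kG$. Hence Lemma~\ref{lm:gap} applies to $C$ with $\min(a,j)$ in place of $a$. Since $j<w\leq3a$, it gives $A_j^{\nl}(C/L)=0$. If $j<2a$, it also gives $\cO_j^{\nl}(C;E/G_j)=0$.

If $j\geq2a$, then $j\geq w-a$. By self-duality $\gr_kG=0$ for $k>w-a$, so $E/G_j=0$, and the second complex vanishes in this case too.
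\end{proof}

\begin{cor}\label{cor:existence}
An isotropic structure $h$ is induced by a symplectic degeneration of weight $w$ if, and only if, either $w=1$ and $h$ is Lagrangian, or $w$ is even, or $w\geq3$ is odd and $E$ admits a Lagrangian.
\end{cor}
\begin{proof}
A degeneration gives a self-dual filtration, so the conditions are necessary by Lemma~\ref{lm:filtrations}(a) and (d). Conversely, in each case Lemma~\ref{lm:filtrations} provides a narrow filtration, and Theorem~\ref{thm:classification} applies.
\end{proof}

\begin{cor}\label{cor:lowweight}
There are equivalences
\begin{align*}
\Deg_1(f)&\cong\{\text{Lagrangian structures on }f\},\\
\Deg_2(f)&\cong\{\text{isotropic structures on }f\},\\
\Deg_3(f)&\cong\{\text{isotropic structures on }f\text{ with a Lagrangian in }E\}.
\end{align*}
The special fiber, with its symplectic form, is $T^*[n]L$ in weight $1$ and $T^*[n](L;E)$ in weight $2$.
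\end{cor}
\begin{proof}
For $w\leq3$ every self-dual filtration is one of those in Lemma~\ref{lm:filtrations}(a)--(c). In particular it is narrow, so the equivalences follow from Theorem~\ref{thm:classification}. The special fibers are identified by Proposition~\ref{prop:coupling}.
\end{proof}

\begin{rmk}
In weight $2$ the family is $\Dil(\bD_{L/X},u_h)$, where $u_h$ is regarded as a linear function on the normal bundle.

In weight $1$ it is $\bD_{L/X}$ itself. Here the unique isotropic structure on $L\times\Theta\to\bD_{L/X}$ is Lagrangian, since $\bT_L\to F\to\bL_L\otimes I[n]$ is a fiber sequence on associated graded objects. This recovers \cite[Corollary 5.13]{CS}. The form constructed there is a point of $\Deg_1(f)$ inducing the given Lagrangian structure, so it agrees with ours.
\end{rmk}

\subsection{Examples and sharpness}

In this subsection $\bK$ is a field.

\begin{ex}
Let $X=pt$. An isotropic structure on $L\to pt$ is an $(n-1)$-shifted closed two-form on $L$, and $E$ is the cofiber of the induced morphism $\bT_L\to\bL_L[n-1]$. So symplectic degenerations of the point of weight $2$ classify all such forms, while those of weight $1$ classify the symplectic ones.
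\end{ex}

\begin{ex}
Let $H$ be a reductive group with a non-degenerate invariant symmetric form on its Lie algebra $\mathfrak h$, so that $\mathrm{B}H$ is $2$-shifted symplectic \cite{PTVV}. The morphism $pt\to\mathrm{B}H$ has a unique isotropic structure, and $E=\mathfrak h[1]$. A Lagrangian $K$ in $E$ would give $\chi(E)=2\chi(K)$. Hence, if $\dim H$ is odd, symplectic degenerations exist exactly in even weights.
\end{ex}

We finish by showing that the bound $w/3$ cannot be lowered.

\begin{prop}\label{prop:sharp}
Let $1\leq a<w/3$. There are isotropic morphisms with self-dual filtrations $G$ of weight $w$, concentrated in weights $a$ and $w-a$, such that $\Deg(h,G)$ has infinitely many components. There are also such examples in which $\Deg(h,G)$ is empty.
\end{prop}
\begin{proof}
In both examples $L$ is a point, so the isotropic structure is unique and $E=\bT_X$.

First let $X=\Spec\bK[x,y]$ with $\omega=\ddr x\wedge\ddr y$, and let $L$ be the origin. For $c\in\bK$ consider the algebra
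\[R_c=\bK\big[t,\ x/t^a,\ (y-cx^2)/t^{w-a}\big]\subset\bK[t^{\pm1},x,y].\]
By Example~\ref{ex:rees} it defines a conical degeneration, on which $\omega/t^w$ is symplectic. The self-dual filtration does not depend on $c$: it has $\partial_x$ in weight $a$ and $\partial_y$ in weight $w-a$. An isomorphism between the degenerations for $c\neq c'$ lies over $X\times\Theta$, so it would give $R_c=R_{c'}$ and hence $x^2/t^{w-a}\in R_c$. This is impossible, since $w-a>2a$.

Next let $X=\Spec\bK[x,\xi]$, where $\xi$ has cohomological degree $-1$ and differential $x^2$. This is the derived critical locus of $x^3/3$, so it is $(-1)$-shifted symplectic. Let $L$ be the origin. Placing $\partial_x$ in weight $a$ and $\partial_\xi$ in weight $w-a$ defines a self-dual filtration of weight $w$. Suppose that it is the tangent filtration $F$ of a conical degeneration, with tower $Y^1,\dots,Y^w$.

Let $Y'$ be the degeneration of Example~\ref{ex:rees} for the weights $(a,2a)$. Then $Y^{2a}$ and $Y'$ have the same tangent filtration. For $j<2a$, Lemma~\ref{lm:gap} applied with $\min(a,j)$ shows that $\sigma_j$ is determined by its linearization, and hence by this filtration. Therefore $Y^{2a}\cong Y'$ by Proposition~\ref{prop:tower}.

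Since $a\leq2a-1$ and $2a<w-a$, we have $F_{2a-1}=F_{2a}=\bK\partial_x$. So $\lin\sigma_{2a}\colon\bT_X/F_{2a-1}\to\bT_X/F_{2a}$ is an isomorphism of nonzero complexes. On the other hand, the functions of weight $2a$ on $Y'_0$ form the acyclic complex $\bK\xi\to\bK x^2$. Thus $\sigma_{2a}\simeq0$, which is a contradiction.
\end{proof}

\end{document}
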